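\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{crl}[thm]{Corollary}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{nota}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\fp}{\mathfrak p}
\newcommand{\uO}{\underline 0}
\newcommand{\uga}{\underline\gamma}
\newcommand{\bu}{\mathbf u}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\gR}{\mathscr R}
\newcommand{\gO}{\mathscr O}
\newcommand{\ti}{\tilde}
\newcommand{\ph}{\varphi}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\ze}{\zeta}
\newcommand{\la}{\lambda}
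\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\newcommand{\dist}{\operatorname{dist}}

\title{Nonlinear analysis with functions continuable without cut}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that resurgent series in \'Ecalle's general sense, whose Borel
transforms are continuable without cut, can be substituted into
convergent power series. This follows from a theorem on the
singularities created by substitution which assumes nothing about the
analytic continuation of the data. For $n$-fold convolutions along a
path of length $L$ we obtain the optimal rate $L^n/n!$.
\end{abstract}

\section{Introduction}

This paper is about nonlinear operations on resurgent formal series,
resurgence being taken in the general sense of \'Ecalle.

The formal Borel transform
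\[
\mathcal B\colon\ \ti\ph=\sum_{j\ge0}\ph_jz^j\ \longmapsto\
\ph_0\de+\hat\ph,\qquad
\hat\ph(\ze)=\sum_{j\ge1}\ph_j\frac{\ze^{j-1}}{(j-1)!},
\]
turns multiplication into convolution,
$\hat\ph_1*\hat\ph_2(\ze)=\int_0^\ze\hat\ph_1(\xi)\hat\ph_2(\ze-\xi)\,\dd\xi$.
By a \emph{surface} we mean a connected Riemann surface $X$ with a local
biholomorphism $\fp\colon X\to\C$. It is \emph{pointed} if a point
$\uO\in\fp^{-1}(0)$ is chosen.

\begin{dfn}[after \cite{E}]\label{def:wc}
A surface $X$ is \emph{without cut} if, for every $x\in X$, every
half-line issuing from $\fp(x)$ has arbitrarily long initial segments
$S$ with the following property. There is a finite set $E$ of interior
points of $S$ such that, for all small $\eps>0$, each of the $2^{|E|}$
paths which follow $S$ and bypass the points of $E$, on the left or on
the right, along half-circles of radius $\eps$, has a lift starting at $x$.

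A germ $\hat\ph\in\C\{\ze\}$ is \emph{continuable without cut} if it
extends holomorphically to a pointed surface without cut. We write
$\gR^{\rm wc}$ for the set of all $\ti\ph\in\C[[z]]$ for which $\hat\ph$
is such a germ.
\end{dfn}

\'Ecalle stated the stability of resurgence under nonlinear operations in
this generality, without detailed proofs (see the introduction of
\cite{KS2}). Complete proofs have been given for narrower classes.
Sauzin \cite{S1,S2} treated germs whose singularities lie in a closed
discrete set stable under addition. Kamimoto and Sauzin \cite{KS1,KS2},
building on \cite{CNP,DO}, treated \emph{endlessly continuable} germs:
for each $L$, one finite set contains the obstacles met by all paths of
length $<L$. In \cite{KS2} this finite set is also allowed to depend on a
bound for the variation of the direction of the path. Both classes are
strictly smaller than that of Definition~\ref{def:wc}
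(Example~\ref{exa}).

For $F=\sum_{k\in\N^r}c_k\,w_1^{k_1}\cdots w_r^{k_r}$ and series
$\ti\ph_i$ without constant term, the substitution
$F(\ti\ph_1,\dots,\ti\ph_r)=\sum c_k\,\ti\ph_1^{k_1}\cdots\ti\ph_r^{k_r}$
is a well-defined formal series. Our first result extends
\cite[Theorem~1.2]{KS1} to \'Ecalle's class.

\begin{thm}\label{thm:wc}
If $F\in\C\{w_1,\dots,w_r\}$ and $\ti\ph_1,\dots,\ti\ph_r\in\gR^{\rm wc}$
have no constant term, then $F(\ti\ph_1,\dots,\ti\ph_r)\in\gR^{\rm wc}$.
\end{thm}

We deduce it from a statement with no hypothesis on the analytic
continuation of the $\hat\ph_i$. Paths are Lipschitz maps
$\ga\colon[0,T]\to\C$, and they start at $0$ unless otherwise stated. We
write $\ga_{|t}$ for the restriction to $[0,t]$. The path $\ga$
\emph{avoids} a set $E$ if $\ga(t)\notin E$ for $t>0$. It is
\emph{singular for $\hat\ph$} if $\hat\ph$ can be continued along
$\ga_{|t}$ for each $t<T$, but not along $\ga$. A \emph{splitting} of
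$\ga$ is a finite family of paths
\[
\ga_j(t)=\int_0^t\mu_j(\tau)\,\dot\ga(\tau)\,\dd\tau,\qquad
\mu_j\ge0\ \text{measurable},\quad \sum_j\mu_j=1 .
\]
The endpoints of the $\ga_j$ add up to that of $\ga$, and so do their
lengths.

\begin{thm}\label{thm:gen}
Let $F\in\C\{w_1,\dots,w_r\}$, let $\ti\ph_1,\dots,\ti\ph_r$ be series
without constant term whose Borel transforms converge, and let
$\ti\psi=F(\ti\ph_1,\dots,\ti\ph_r)$. Then $\hat\psi$ converges. If it
cannot be continued along a path $\ga$, then some $\ga_{|t}$ has a
splitting into paths each of which is singular for one of the
$\hat\ph_i$.
\end{thm}

The proof rests on estimates for $1*f_1*\cdots*f_n$. In
\cite{S2,KS1,K} the bounds have the form $c^n/n!$ times a product of
norms. They are valid along paths of length $\le L$ at distance $\ge\de$
from the possible singularities, the factors being measured at distance
$\de'$ from theirs, and both $c$ and $1/\de'$ are exponentially large in
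$L/\de$. In Theorem~\ref{thm:dfs} we replace $c^n$ by a constant times
$L^n$, and we take $\de'$ of order $\de/L$. Neither can be improved.

\begin{rem}
Transporting a simplex by a Lipschitz flow is Sauzin's method \cite{S2},
and the use of length as an extra coordinate comes from \cite{KS1,KS2}.
The closest result to Theorem~\ref{thm:gen} is due to Nikolaev
\cite[\S5]{N}. For \emph{two} factors on arbitrary surfaces, he shares
the motion between the factors according to their distances to the
boundaries and to the origins. He shows that the finite-time singular
values of the convolution are singular values of the factors or sums of
two of them, and that surfaces with discrete metric boundary are stable
under convolution. Iterating this handles polynomials $F$, but an
infinite series requires control uniform in the number of factors. We
get it from a weight for which only boundedly many factors influence the
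flow (Lemma~\ref{lem:red}). The other new ingredient is a finiteness
criterion for continuability without cut (Proposition~\ref{prp:fin}).
\end{rem}

Section~\ref{sec:wc} derives Theorem~\ref{thm:wc} from
Theorem~\ref{thm:gen}. Section~\ref{sec:est} states the estimates and
shows that they imply Theorem~\ref{thm:gen}, and Section~\ref{sec:flow}
proves them. Section~\ref{sec:int} extends Theorem~\ref{thm:wc} to Borel
transforms with an integrable, possibly ramified, singularity at the
origin. Non-integrable singularities at the origin are not considered.

\section{Singular paths and continuability without cut}\label{sec:wc}

\subsection{Singular paths}

For a point $x$ of a surface $X$, let $d(x)\in(0,\infty]$ be the radius
of the largest disc centred at $\fp(x)$ over which $\fp$ has a section
through $x$. For $|w|<d(x)$, we denote by $x+w$ the value of this section
at $\fp(x)+w$. Either $d\equiv\infty$ or $|d(x+w)-d(x)|\le|w|$. Hence, if
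$\ga$ has a lift $\uga$ on $[0,T)$, then $d(\uga(t))$ has a limit as
$t\to T$, and the lift extends to $T$ exactly when this limit is not
zero. If it is zero, we call $\ga$ \emph{singular for $X$}. Lifts start
at $\uO$ unless otherwise stated. If all the members of a continuous
family of paths lift, from continuously varying points, then the lifts
form a continuous family.

The \emph{Riemann surface of} $(\hat\ph_1,\dots,\hat\ph_r)$ is the
connected component of this germ in the \'etal\'e space of $\gO_\C^r$. A
path which is singular for it is singular for one of the $\hat\ph_i$.

\begin{lmm}\label{lem:pert}
Let $\ga$ be singular for $\hat\ph$ and parametrized by arc length, and
let $E$ be a countable set not containing its endpoint. For every
$\eps>0$ there is a path $\ga^*$, singular for $\hat\ph$ and with the
same endpoint, which avoids $E$ and satisfies
$|\dot\ga^*-\dot\ga|\le\eps$ a.e.
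\end{lmm}

\begin{proof}
Work on the Riemann surface of $\hat\ph$. The function
$\phi(t)=\min\{t,d(\uga(t))\}$ is $1$-Lipschitz, positive on $(0,T)$, and
tends to $0$ at both ends. For $|w|<1$, the path $\ga+w\phi$ has the lift
$\uga+w\phi$ on $[0,T)$, along which $d\le2d(\uga)\to0$. It is therefore
singular. It meets $\om\in E$ only if $w$ lies on the locally Lipschitz
curve $t\in(0,T)\mapsto(\om-\ga(t))/\phi(t)$, which has zero area. So
almost every small $w$ is suitable.
\end{proof}

With Theorem~\ref{thm:gen}, this immediately gives the following, in
which $\Sigma$ need be neither closed nor discrete.

\begin{crl}
In the situation of Theorem~\ref{thm:gen}, let $\Sigma\subset\C$ be stable
under addition and contain the endpoints of all paths singular for one of
the $\hat\ph_i$. Then $\hat\psi$ can be continued along every path which
avoids $\Sigma$. If $\Sigma$ is countable, every path singular for
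$\hat\psi$ ends in $\Sigma$.
\end{crl}

\subsection{Sectors and slit strips}

A \emph{sector} of $X$ with vertex $\om\in\C$ is a continuous lift
$Y\colon(0,r_1]\times I\to X$ of $(r,\theta)\mapsto\om+re^{i\theta}$,
where $I$ is a compact interval of any length. Given $\ell,h>0$, a finite
set $E\subset(0,\ell)$ and $\sigma\colon E\to\{\pm1\}$, we define the
\emph{slit strip}
\[
U_\sigma=\{-h<\operatorname{Re}\ze<\ell+h,\ |\operatorname{Im}\ze|<h\}
\setminus\bigcup_{\om\in E}\big(\om-i\sigma(\om)\R_{\ge0}\big).
\]

\begin{lmm}\label{lem:sect}
Let $X$ be without cut.
\begin{enumerate}
\item[\rm(a)] Let $y$ be a lift of $r\in(0,r_0]\mapsto\om+re^{i\theta_0}$.
For each compact interval $I\ni\theta_0$, there is a sector $Y$ on some
$(0,r_1]\times I$ such that $Y(\cdot,\theta_0)=y$.
\item[\rm(b)] Let $x,S,E$ be as in Definition~\ref{def:wc}, in a
coordinate for which $S=[0,\ell]$. If $h$ is small, then for each
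$\sigma$ there is a section $Z_\sigma$ of $\fp$ over $U_\sigma$ through
$x$. Near each point of $E$ it is given by a sector.
\end{enumerate}
\end{lmm}

\begin{proof}
(a) This is clear if $y$ has a limit in $X$ at $r=0$. Otherwise apply
Definition~\ref{def:wc} to $y(r_0)$ and to a segment going beyond $\om$.
Bypassing the points of $E$ which precede $\om$ leads back to $y$ when
$\eps$ is small. Hence $\om\in E$, and both half-circles of radius $\eps$
about $\om$ lift from $y(\eps)$ for all small $\eps$. This gives a sector
with $I=[\theta_0-\pi,\theta_0+\pi]$. Repeat the argument with its two
boundary rays as often as needed.

(b) Fix $\sigma$ and proceed along $S$. Once the open interval ending at
$\om\in E$ has been lifted, (a) extends the lift to a slit disc about
$\om$. This extension contains the lifts of the small half-circles on the
side $\sigma(\om)$. So the lifts of the bypassing paths agree on the next
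interval, and together they lift all of it. The remaining part of $S$ is
compact, hence its lift extends to a neighbourhood. These sections glue
over $U_\sigma$ for small $h$, and there are finitely many $\sigma$.
\end{proof}

We will also use the following consequence of uniqueness of lifts.
\begin{equation}\label{eq:reg}
\parbox{0.85\linewidth}{If a lifted path runs in a sector up to the time
when its projection reaches the vertex, and is still defined at that
time, then near the vertex the sector comes from a section over a full
disc.}
\end{equation}

\subsection{A finiteness criterion}

\begin{nota}
For $|u|=1$ and $0<\alpha<\pi/2$, let
$\Gamma(u,\alpha)=\{\tau ue^{i\theta}\mid\tau\ge0,\ |\theta|\le\alpha\}$.
For a finite sequence of directions $\bu=(u_1,\dots,u_N)$, let
$\Pi(\bu,\alpha,L)$ be the set of paths of length $\le L$ made of $N$
consecutive, possibly trivial, pieces, with
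$\dot\ga\in\Gamma(u_i,\alpha)$ a.e.\ on the $i$th piece.
\end{nota}

If $\ga\in\Pi(\bu,\alpha,L)$, then all the members of a splitting of
$\ga_{|t}$ belong to $\Pi(\bu,\alpha,L)$.

\begin{prp}\label{prp:fin}
For $\hat\ph\in\C\{\ze\}$, the following are equivalent:
\begin{enumerate}
\item[\rm(i)] $\hat\ph$ is continuable without cut;
\item[\rm(ii)] for all $\bu$ and $L$, there are $\alpha>0$ and a finite
set $E$ such that $\hat\ph$ can be continued along every path of
$\Pi(\bu,\alpha,L)$ which avoids $E$;
\item[\rm(iii)] for all $\bu$ and $L$, there is $\alpha>0$ such that the
paths of $\Pi(\bu,\alpha,L)$ which are singular for $\hat\ph$ have only
finitely many endpoints.
\end{enumerate}
\end{prp}

\begin{proof}
(i)$\Rightarrow$(ii). Let $\hat\ph$ extend to a surface $X$ without cut.
Call a sequence $(x_m)$ of $X$ \emph{tame} if it converges in $X$, or if
$x_m=Y(r_m,\theta_m)$ for a fixed sector $Y$, with $r_m\to0$.

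\smallskip\noindent\emph{Claim.} Let $(x_m)$ be tame. Let $\xi_m$ be
paths from $\fp(x_m)$, of length $\le L$, with
$\dot\xi_m\in\Gamma(u,\alpha_m)$ and $\alpha_m\to0$. Suppose that each
$\xi_m$ lifts from $x_m$, except perhaps at its endpoint. Then, along a
subsequence, either all the $\xi_m$ lift and the endpoints of the lifts
form a tame sequence, or none lifts and they all have the same endpoint.

\smallskip
We may take $u=1$. Each $\xi_m$ is then a graph over a real interval.

Suppose first that $x_m\to x$, and translate so that $\fp(x)=0$. Apply
Lemma~\ref{lem:sect}(b) with $\ell>L$. For large $m$, the path $\xi_m$
lies in the strip and meets each line $\operatorname{Re}\ze=\om$ at most
once. It therefore lies in $U_\sigma\cup E$ for some $\sigma$, which is
fixed along a subsequence. By~\eqref{eq:reg}, its lift equals
$Z_\sigma\circ\xi_m$ away from $E$, and $Z_\sigma$ extends continuously
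to each point of $E$ over which the lift passes. So a path $\xi_m$ which
does not lift ends in the finite set $E$. If infinitely many lift, we may
assume that their endpoints converge to some $\ze_*\in[0,L]$. If
$\ze_*\notin E$, the lifted endpoints converge to $Z_\sigma(\ze_*)$. If
$\ze_*\in E$, then along a subsequence they are constant or lie in the
sector with vertex $\ze_*$. The claim holds in each case.

Suppose now that $x_m=Y(r_m,\theta_m)$, with vertex $\om$. If $Y$ comes
from a section over a disc about $\om$, we are in the first case, so
assume that it does not. By Lemma~\ref{lem:sect}(a), we can widen $Y$ by
$2\pi$ on each side, with a smaller radius $r_1$. As long as $\xi_m$
does not meet $\om$, it misses one of the two vertical half-lines from
$\om$, so $\arg(\xi_m-\om)$ varies by less than $2\pi$. Hence its lift
stays in $Y$ while $0<|\xi_m-\om|\le r_1$. By~\eqref{eq:reg}, it can
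reach $\om$ during this time only at its endpoint, and then it does not
lift. This proves the claim if the lengths of the $\xi_m$ tend to $0$.
Otherwise, along a subsequence, they exceed some $\tau\in(0,r_1)$. The
points at arc length $\tau$ tend to $\om+\tau$, so their lifts lie in a
compact part of $Y$. We extract a convergent subsequence and apply the
first case to the rest of the paths. The claim is proved.

\smallskip
Fix $\bu$ and $L$. If, for every $\alpha$, the paths of
$\Pi(\bu,\alpha,L)$ singular for $X$ had infinitely many endpoints, we
could choose such paths $\ga_m\in\Pi(\bu,1/m,L)$ with pairwise distinct
endpoints. Applying the claim to their successive pieces, starting from
the constant sequence $\uO$, gives a subsequence with a common endpoint,
which is absurd. So for some $\alpha$ these endpoints form a finite set
$E$. Every path of $\Pi(\bu,\alpha,L)$ which avoids $E$ lifts to $X$.

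(ii)$\Rightarrow$(iii). Take $\alpha$ and $E$ given by (ii) for
$(\bu,2L)$. By Lemma~\ref{lem:pert}, a singular path of
$\Pi(\bu,\alpha/2,L)$ ending outside $E$ could be perturbed into a
singular path of $\Pi(\bu,\alpha,2L)$ avoiding $E$. There is no such path.

(iii)$\Rightarrow$(i). Let $X$ be the Riemann surface of $\hat\ph$. Any
$x\in X$ is reached by lifting a broken line $P$, with directions
$u_1,\dots,u_N$ and length $L_0$, say. Given a direction $u$ and
$\ell>0$, apply (iii) to $(u_1,\dots,u_N,u,iu,-iu)$ and
$L=L_0+2\ell+4$. We get $\alpha$, which we may take $<\pi/4$, and a
finite set $E'$ of endpoints. Let $S$ be a segment from $\fp(x)$ in the
direction $u$, of length in $[\ell,\ell+1]$, which does not end in $E'$.
Let $E$ be the set of points of $E'$ interior to $S$. Choose $h<1$ so
that the closed rectangle of half-width $h$ along $S$ contains no point
of $E'\setminus S$.

Given a side for each point of $E$, choose a piecewise affine graph over
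$S$ in this rectangle, with the same ends as $S$ and slope at most
$\tan\alpha$, which passes each point of $E$ on the prescribed side. Let
$\ze$ be a point of the corresponding bypassing path, with $\eps<h$
small. Join $0$ to $\ze$ by $P$, then by a part of the graph, then by a
segment orthogonal to $S$. After leaving $\fp(x)$ this path does not meet
$E'$, so it lifts. It depends continuously on $\ze$. Hence the endpoints
of these lifts form a lift of the bypassing path.
\end{proof}

\begin{proof}[Theorem~\ref{thm:gen} implies Theorem~\ref{thm:wc}]
Fix $\bu$ and $L$. By (iii), there are $\alpha>0$ and a finite set $E$
containing the endpoints of all paths of $\Pi(\bu,\alpha,L)$ singular for
one of the $\hat\ph_i$. Let $R>0$ be such that all the $\hat\ph_i$
converge for $|\ze|<R$, and let $E^*$ be the finite set of sums of at
most $L/R$ elements of $E$. A singular path has length $\ge R$. So, if
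$\ga\in\Pi(\bu,\alpha,L)$ and $\ga_{|t}$ splits into singular paths, then
$t>0$ and $\ga(t)\in E^*$. By Theorem~\ref{thm:gen}, $\hat\psi$ satisfies
(ii) with the set $E^*$.
\end{proof}

The same argument, with Lemma~\ref{lem:pert} and all paths of length
$\le L$ in place of $\Pi(\bu,\alpha,L)$, gives back
\cite[Theorem~1.2]{KS1}.

\begin{exa}\label{exa}
We construct a germ continuable without cut which is outside the largest
class treated in \cite{KS2}. For a germ of that class and any $L,M$,
there is a finite set such that the germ can be continued along all
smooth paths which avoid this set, have length $<L$, and have total
variation of direction $<M$.

For $k\ge2$ let
$I_k=\{1-i-1/k+iy\mid 1/(2k^2)\le y\le2/k^2\}$.
Take copies $P_1,P_2,\dots$ of $\C$ and glue $P_{k-1}$ to $P_k$ crosswise
along $I_k$. The branch points form a closed discrete subset of this open
Riemann surface. By the Mittag-Leffler theorem \cite[Theorem~26.3]{Fo},
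there is a meromorphic function $f$ whose poles are exactly these points.
Let $X$ be their complement, pointed at $0\in P_1$.

A line meeting infinitely many $I_k$ would pass through $1-i$. But $I_k$
is seen from $1-i$ with slopes in $[-2/k,-1/(2k)]$, so every line meets
only finitely many $I_k$. Paths from a given point of $X$ which stay
close to a given segment therefore visit finitely many sheets, and only
finitely many branch points have to be bypassed. Thus $X$ is without cut.

The parabola $t\in[0,1)\mapsto t+i((1-t)^2-1)$ crosses $I_2,I_3,\dots$ in
this order. Follow it to a point between $I_{k-1}$ and $I_k$, then go
straight to the upper end of $I_k$, rounding the corner. These paths have
bounded length and bounded variation of direction, and they end at poles
of $f$ with pairwise distinct projections. A small smooth perturbation
makes any one of them avoid a given finite set not containing its
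endpoint. So for suitable $L,M$ no finite set has the required property.
\end{exa}

\section{Estimates for the convolution product of several functions}
\label{sec:est}

We first state an estimate on an arbitrary surface. Functions on $X$ are
identified with their germs at $\uO$.

\begin{thm}\label{thm:est}
Let $X$ be a pointed surface and $\ga$ a path of length $L$ such that no
$\ga_{|t}$ splits into paths singular for $X$. There are $\eps,c,C>0$ and
a compact set $\cK\subset X$ with the following property. For all $n\ge1$
and $f_1,\dots,f_n\in\gO(X)$, the germ $g=1*f_1*\cdots*f_n$ can be
continued along $\ga$. The branch obtained at $\ga(t)$ is holomorphic for
$|\ze-\ga(t)|<\eps$, and satisfies there
\begin{equation}\label{eq:crude}
|g|\le\frac{c^n}{n!}\prod_{j=1}^n\max_\cK|f_j| .
\end{equation}
At the endpoint of $\ga$, one can replace $c^n$ by $CL^n$.
\end{thm}

\begin{proof}[Theorem~\ref{thm:est} implies Theorem~\ref{thm:gen}]
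Let $X$ be the Riemann surface of $(\hat\ph_1,\dots,\hat\ph_r)$. Suppose
that no $\ga_{|t}$ has a splitting as in Theorem~\ref{thm:gen}, which is
the case for short paths. Then Theorem~\ref{thm:est} applies. We have
$|c_k|\le A^{|k|}$ for some $A$ and all $k\ne0$. By~\eqref{eq:crude}, the
series
\[
\sum_{k\ne0}c_k\;1*\hat\ph_1^{*k_1}*\cdots*\hat\ph_r^{*k_r}
\]
converges uniformly on each of the discs of radius $\eps$ along $\ga$. Its
Taylor series at $0$ is $1*\hat\psi$. Hence $1*\hat\psi$ and its
derivative $\hat\psi$ can be continued along $\ga$.
\end{proof}

In the setting of \cite{KS1} the constants can be made explicit. A
\emph{discrete filtered set} is a nondecreasing family
$\Om=(\Om_\la)_{\la\ge0}$ of finite subsets of $\C$, empty for small
$\la$. Put
\[
\cS_\Om=\{(\la,\om)\mid\om\in\Om_\la\}\subset\R\times\C,\qquad
\ti\ga(t)=\big(\text{length of }\ga_{|t},\ \ga(t)\big),
\]
and give $\R\times\C$ its Euclidean norm. The discrete filtered set
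$\Om^{*n}$ is such that $\cS_{\Om^{*n}}$ consists of the sums of $k$
elements of $\cS_\Om$, $1\le k\le n$. Let $\Pi_\Om^{\de,L}$ be the set of
paths of length $\le L$ with $\dist(\ti\ga(t),\cS_\Om)\ge\de$ for all
$t$. A germ $f$ is \emph{$\Om$-continuable} if it can be continued along
the paths of all the sets $\Pi_\Om^{\de,L}$, $\de,L>0$. We then denote by
$\|f\|_\Om^{\de,L}$ the supremum of the moduli of its continuations at
the endpoints of the paths of $\Pi_\Om^{\de,L}$.

\begin{thm}\label{thm:dfs}
Suppose that $\Om_\la=\emptyset$ for $\la<\rho$. Let $L>0$ and
$0<\de'\le\de\le\rho/2$, with
\[
\de'<\frac{\rho\,\de}{L+\de},\qquad\text{and set}\quad
\kappa=\frac12\Big(\de-\frac{(L+\de)\de'}{\rho}\Big).
\]
For all $n\ge1$ and all $\Om$-continuable $f_1,\dots,f_n$, the germ
$1*f_1*\cdots*f_n$ is $\Om^{*n}$-continuable and
\begin{equation}\label{eq:dfs}
\|1*f_1*\cdots*f_n\|_{\Om^{*n}}^{\de,L}\le
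e^{28L^2/(\rho\kappa)}\,\frac{L^n}{n!}\,
\sup_{L_1+\cdots+L_n=L}\ \prod_{j=1}^n\|f_j\|_\Om^{\de',L_j}.
\end{equation}
\end{thm}

This sharpens \cite[Theorem~3.5]{KS1}. We do not claim that the prefactor,
which is independent of $n$, is optimal. The rate $L^n/n!$ and the order
of magnitude of $\de'$ are optimal, as we now show.

\begin{prp}
Let $\Om_\la=\{1\}$ for $\la\ge1$ and $\Om_\la=\emptyset$ for
$\la<\rho=1$, and let $\de\le1/2$. Whatever the prefactor, $L^n$ cannot be
replaced in~\eqref{eq:dfs} by $c^n$ with $c<L$. If $L=2k$ with $k\ge1$ an
integer, then \eqref{eq:dfs} with $n=k$ and any prefactor requires
$\de'\le2\sqrt2\,\de/L$.
\end{prp}

\begin{proof}
For the first assertion, take $f_j=1$ and the segment $[0,-L]$.

For the second, let $f_\om=1/(\om-\ze)$, $H_0=1$ and $H_j=1*f_1^{*j}$.
Multiplication by $\ze$ is a derivation for $*$, and $\ze f_1=f_1-1$.
This gives $H_j'=jH_{j-1}/(j-\ze)$. Consider the $2^j$ branches of $H_j$
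on $(j,j+1)$ obtained by passing above or below $1,\dots,j$. By induction,
their sum weighted by the product of the $j$ signs is the constant
$\pm(2\pi i)^jj!$. So, for some choice of sides at $1,\dots,k-1$, the
branch of $H_k$ on $(k-1,k)$ is unbounded at $k$.

Let $\ga$ follow $[0,k-\de]$, bypassing $1,\dots,k-1$ on these sides along
half-circles of radius $\de$. Then $\ga\in\Pi_{\Om^{*k}}^{\de,2k}$. Since
$1*f_\om^{*k}(\ze)=H_k(\ze/\om)$, the continuation of this germ along
$\ga$ has the value $G(\om)=H_k((k-\de)/\om)$ for $\om$ near $1$. The
function $G$ is unbounded as $\om$ decreases to $1-\de/k$.

On the other hand, $f_\om=\sum_q(1-\om)^q(1-\ze)^{-q-1}$. Along the paths
of $\Pi_\Om^{\de',L}$ we have $|1-\ze|\ge\de'/\sqrt2$, because $|\ze|$ is
at most the length travelled. Applying \eqref{eq:dfs} to the Taylor
coefficients of $G$ at $1$ shows that its radius of convergence is at
least $\de'/\sqrt2$. Hence $\de'/\sqrt2\le\de/k$.
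\end{proof}

\section{Proof of Theorems~\ref{thm:est} and~\ref{thm:dfs} --
deformation of the simplex}\label{sec:flow}

\subsection{Preliminaries}

Let $X$ be a pointed surface and let $\ga\colon[0,L]\to\C$ be parametrized
by arc length, so that $\ti\ga(t)=(t,\ga(t))$. Let
$b\colon\R\times\C\to[0,\infty]$ be either $1$-Lipschitz or identically
$\infty$. We fix $a>0$ such that $2a\le d(\uO)$ and $b(\la,\ze)\ge a$ for
$|\ze|\le\la\le a$. Our weight is
\[
\eta(\la,x)=\min\{\la,\ d(x),\ b(\la,\fp(x))\},\qquad(\la,x)\in\R\times X.
\]
It is locally $1$-Lipschitz, and
\begin{equation}\label{eq:small}
\eta(\la,\uO+\ze)=\la\qquad\text{for }|\ze|\le\la\le a .
\end{equation}

Let $\De_n=\{s\in\R_{\ge0}^n\mid s_1+\dots+s_n\le1\}$ and
$s_0=1-s_1-\dots-s_n$. For $f_1,\dots,f_n\in\gO(X)$ and $|\ze|<2a$, the
germ $g=1*f_1*\cdots*f_n$ is given by
\begin{equation}\label{eq:init}
g(\ze)=\ze^n\int_{\De_n}\prod_{j=1}^nf_j(\uO+s_j\ze)\,\dd s .
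\end{equation}
For paths of length $\le a$, both theorems follow from this formula, the
$j$th factor being continued along $s_j\ga$. We therefore assume $L>a$,
and set $K=\lfloor L/a\rfloor$.

\subsection{The flow}

Given $s\in\De_n$, we define $(\la_j(t),x_j(t))\in\R\times X$ for
$1\le j\le n$. We use the notation
\[
\ze_j=\fp(x_j),\quad v_j=(\la_j,\ze_j),\quad \eta_j=\eta(\la_j,x_j),\quad
v_0=(\la_0,\ze_0)=\ti\ga(t)-\sum_{j=1}^nv_j .
\]
For $t\le a$ we put $\la_j=s_jt$ and $x_j=\uO+s_j\ga(t)$. For $t\ge a$ we
solve
\begin{equation}\label{eq:flow}
\dot v_j=\mu_j\,\dot{\ti\ga}(t),\qquad \mu_j=\frac{\eta_j}{D},\qquad
D=\la_0+\sum_{j=1}^n\eta_j=t-\sum_{j=1}^n(\la_j-\eta_j).
\end{equation}
On the open set $\{D>0\}$, the right-hand side is measurable in $t$ and
locally Lipschitz in the unknowns. So there is a unique maximal solution,
and it depends continuously on $s$. At $t=a$ we have $D=a$ and
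$\mu_j=s_j$.

With $\mu_0=\la_0/D$, we also have $\dot v_0=\mu_0\dot{\ti\ga}$. Define
$V=(\Lambda,\Xi)$ by
\[
\dot V=\frac{\Lambda}{D}\,\dot{\ti\ga},\qquad V(a)=\ti\ga(a).
\]
Then $|\Xi|\le\Lambda$ and $v_0=s_0V$. If $s_j=0$, then $v_j\equiv0$ by
uniqueness. Otherwise $\la_j$ is positive and nondecreasing on
$\{t\ge a\}$. Thus $\mu_j\ge0$ and $\mu_0+\dots+\mu_n=1$. The paths
$\ze_0,\dots,\ze_n$ form a splitting of $\ga$, and $\la_j(t)$ is the
length of $\ze_j$ up to time $t$.

\begin{lmm}\label{lem:red}
Suppose that the solution exists on $[a,t]$, and let
$J=\{j\ge1\mid\la_j(t)>a\}$. Then $|J|\le K$, and $v_j=s_jV$ on $[a,t]$
for $j\notin J$. Moreover $(\la_j,x_j)_{j\in J}$ is, on $[a,t]$, the
solution of the system with $|J|$ factors and parameter
$s_J=(s_j)_{j\in J}$, with the same $D$ and $V$.
\end{lmm}

\begin{proof}
The bound on $|J|$ follows from $\sum\la_j\le L$. For $j\ge1$ outside
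$J$, \eqref{eq:small} gives $\eta_j=\la_j$ on $[a,t]$. So $v_j$ satisfies
the same linear equation as $V$, and the index $j$ contributes nothing to
the last expression for $D$ in~\eqref{eq:flow}.
\end{proof}

\begin{lmm}\label{lem:death}
Either the solution exists on $[a,L]$, or it exists on some $[a,t_*)$
with $t_*\le L$ and $D\to0$ as $t\to t_*$. In the latter case, if
$b\equiv\infty$, then $\ga_{|t_*}$ splits into paths singular for $X$.
\end{lmm}

\begin{proof}
Since $|\dot D|\le\sqrt2$, the function $D$ has a limit at the end $t_*$
of the maximal interval. If this limit is positive, then $D\ge\kappa$ on
the interval for some $\kappa>0$. The derivative of $d(x_j)$ is then at
most $\mu_j\le d(x_j)/\kappa$ in modulus, so $d(x_j)$ stays away from
$0$. Hence each $x_j$ converges in $X$ and the solution extends, which
forces it to exist on $[a,L]$.

If the limit is $0$, then $s_0=0$, because $\la_0\ge s_0a$. For each $j$
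with $s_j>0$, we have $\la_j\ge s_ja$ and $\eta_j\to0$. When
$b\equiv\infty$, this means that $d(x_j)\to0$. The paths $\ze_j$ with
$s_j>0$ form the required splitting.
\end{proof}

In the next two subsections we fix $n$ and $\kappa>0$, and assume:
\begin{equation}\tag{H}
\text{for every $s\in\De_n$, the solution exists on $[a,L]$ and
$D\ge\kappa$.}
\end{equation}
Note that $\kappa\le a$. Setting some of the $s_j$ equal to $0$ shows that
(H) also holds with fewer factors.

\subsection{The integral representation}

\begin{lmm}\label{lem:lip}
The functions $v_j$, $\mu_j$, $D$ and $V$ are Lipschitz in $(t,s)$. Let
$B=\sqrt2\,a\,e^{3\sqrt2L/\kappa}$. For each $t$ and each
$|w|\le\kappa/2$ we have, for almost every $s$,
\[
\Big|\det\Big[\frac{\partial\ze_j}{\partial s_i}\Big]\Big|\le B^n,\qquad
\Big|\det\Big[\frac{\partial(\ze_j+w\mu_j)}{\partial s_i}\Big]\Big|\le(3B)^n .
\]
\end{lmm}

\begin{proof}
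Compare the solutions for two nearby parameters $s$ and $s'$, and put
$\|v-v'\|=\sum_{j\ge1}|v_j-v_j'|$. We have
$|\eta_j-\eta_j'|\le|v_j-v_j'|$ and $|D-D'|\le2\|v-v'\|$. From
\[
\mu_j-\mu_j'=\frac{\eta_j-\eta_j'}{D}+\mu_j'\,\frac{D'-D}{D}
\]
we get $\sum_{j\ge1}|\mu_j-\mu_j'|\le3\|v-v'\|/\kappa$. As
$|\dot{\ti\ga}|=\sqrt2$, Gronwall's lemma yields
$\|v-v'\|\le B\sum_{j\geq1}|s_j-s_j'|$. The Lipschitz assertions follow.
The columns of the two matrices have $\ell^1$-norms at most $B$ and
$B+\frac32B$ respectively, and Hadamard's inequality applies.
\end{proof}

For $|w|\le\kappa/2$ we have $|w\mu_j|\le d(x_j)/2$, so we can define
\[
\Psi_{t,w}\colon\De_n\to X^n,\qquad
\Psi_{t,w}(s)=\big(x_j(t,s)+w\mu_j(t,s)\big)_{1\le j\le n}.
\]
Let $\beta=f_1(x_1)\cdots f_n(x_n)\,\dd\ze_1\wedge\dots\wedge\dd\ze_n$.
This is a closed form on $X^n$.

\begin{prp}\label{prp:rep}
The germ $g$ can be continued along $\ga$. For $t\in[a,L]$ and
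$|w|<\kappa/2$, the value of its branch at $\ga(t)+w$ is
\[
G_t(w)=\int_{\De_n}\Psi_{t,w}^*\beta .
\]
\end{prp}

\begin{proof}
The integrand is bounded and holomorphic in $w$, so $G_t$ is holomorphic.
By~\eqref{eq:init}, $G_a(w)=g(\ga(a)+w)$. It remains to prove that
\begin{equation}\label{eq:glue}
G_{t'}(w)=G_t\big(w+\ga(t')-\ga(t)\big)\qquad
\text{if }t<t'\text{ and }|w|+t'-t<\kappa/2 .
\end{equation}
Consider the Lipschitz map
\[
H(\tau,s)=\Psi_{\tau,\,w+\ga(t')-\ga(\tau)}(s),\qquad
(\tau,s)\in[t,t']\times\De_n .
\]
On the face $s_j=0$, with $j\ge1$, the $j$th component of $H$ is constant.
On the face $s_0=0$, we have $\sum_{j\ge1}\ze_j=\ga(\tau)$ and
$\sum_{j\ge1}\mu_j=1$, so the projections of the components of $H$ have
the constant sum $\ga(t')+w$. Thus $H^*\beta$ vanishes on all the lateral
faces. Stokes' formula for Lipschitz maps \cite[4.1.14]{Fe} now
gives~\eqref{eq:glue}.
\end{proof}

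\subsection{The volume of the deformed simplex}

\begin{prp}\label{prp:vol}
At time $L$,
\[
\int_{\De_n}\Big|\det\Big[\frac{\partial\ze_j}{\partial s_i}\Big]\Big|\,\dd s
\le e^{7L^2/(a\kappa)}\,\frac{L^n}{n!}.
\]
\end{prp}

\begin{proof}
For $J\subset\{1,\dots,n\}$, let $\De^J$ be the set of $s$ such that
$\{j\ge1\mid\la_j(L)>a\}=J$. It is empty unless $k=|J|\le K$. We mark with
a superscript $J$ the quantities attached to the system with $k$ factors.
By Lemma~\ref{lem:red}, on $\De^J$,
\[
\ze_j=\ze_j^J(s_J)\quad(j\in J),\qquad
\ze_j=s_j\,\Xi^J(s_J)\quad(j\notin J).
\]
Two Lipschitz maps have the same differential almost everywhere on the set
where they coincide. So the Jacobian matrix is block triangular almost
everywhere on $\De^J$, and by Lemma~\ref{lem:lip} its determinant is at
most $B^k(\Lambda^J)^{n-k}$ in modulus.

For fixed $s_J$, the other variables lie in a simplex of volume
$(s_0^J)^{n-k}/(n-k)!$, where $s_0^J=1-\sum_{j\in J}s_j$. Moreover, on
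$\De^J$,
\[
s_0^J\Lambda^J=\la_0^J=L-\sum_{j\in J}\la_j\le L-ka .
\]
Integrating over $s_J\in\De_k$ and summing over $J$, we bound the integral
by
\[
\sum_{k=0}^{\min(n,K)}\binom nk\frac{B^k}{k!}\,\frac{(L-ka)^{n-k}}{(n-k)!}.
\]
Since $ka\le L$, we have $(L-ka)^{n-k}\le L^{n-k}e^{k}e^{-kan/L}$. Also
$\binom nk\frac1{(n-k)!}\le\frac{n^{2k}}{k!\,n!}$ and
$n^2e^{-an/L}\le4L^2/(ea)^2$. The sum is therefore at most
\[
\frac{L^n}{n!}\sum_{k=0}^K\frac1{k!^2}\Big(\frac{2BL}{a^2}\Big)^k
\le\frac{L^n}{n!}\;e\,\Big(\frac{2BL}{a^2}\Big)^{L/a}.
\]
Finally, $\kappa\le a<L$ gives $2BL/a^2\le e^{6L/\kappa}$ and
$1\le L^2/(a\kappa)$.
\end{proof}

\subsection{End of the proofs}

\begin{proof}[Proof of Theorem~\ref{thm:est}]
Take $b\equiv\infty$. By Lemma~\ref{lem:death} and the hypothesis, all
the solutions exist on $[a,L]$, for every $n$. For the system with $K$
factors, $D$ has a positive minimum $\kappa$ on the compact set
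$[a,L]\times\De_K$. By Lemma~\ref{lem:red}, every value of $D$, for any
$n$, is also a value of $D$ for $K$ factors. So (H) holds for all $n$ with
this $\kappa$.

Let $\cK$ be the union of $\{\uO+\ze\mid|\ze|\le3a/2\}$ and of the set of
all components of $\Psi_{t,w}(s)$ for $t\in[a,L]$, $|w|\le\kappa/2$ and
$s\in\De_K$. This set is compact. For any $n$, it contains the components
of $\Psi_{t,w}(s)$: those with $\la_j(t)\le a$ lie in the first part, and
the others lie in the second part by Lemma~\ref{lem:red}. Now
\eqref{eq:init}, Proposition~\ref{prp:rep} and Lemma~\ref{lem:lip} give
\eqref{eq:crude}, with $\eps=\kappa/2$ and $c=3B$.
Proposition~\ref{prp:vol} gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dfs}]
We may assume that $\cS_\Om\ne\emptyset$, the other case being covered
by~\eqref{eq:init}. Let $X$ be the Riemann surface of $(f_1,\dots,f_n)$
and let $\ga\in\Pi_{\Om^{*n}}^{\de,L}$. If $\ga$ is shorter than $L$, the
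results above are used with its own length, which only improves the
bounds. Take
\[
a=\rho/4,\qquad b(v)=\max\{\dist(v,\cS_\Om)-\de',\,0\}.
\]
These satisfy our standing conditions, and $\kappa\le a$.

Consider a solution on its maximal interval and put
$r_j=\dist(v_j,\cS_\Om)$. The derivative of $b(v_j)$ is at most
$\sqrt2\,b(v_j)/D$ in modulus, so $b(v_j)$ remains positive. Thus
$r_j>\de'$, and the path $\ze_j$ up to time $t$ belongs to
$\Pi_\Om^{\de',\la_j(t)}$. If we prolong it by a segment of length
$<r_j/\sqrt2$, it stays at a positive distance from $\cS_\Om$. Hence
$d(x_j)\ge r_j/\sqrt2$.

We now check that $D\ge\kappa$. Let $I=\{j\ge1\mid\eta_j<\la_j\}$ and
$k=|I|$. If $k=0$, then $D=t\ge a$. Suppose $k\ge1$. For $j\in I$, we have
$\eta_j\ge(r_j-\de')/\sqrt2$, so some $\nu_j\in\overline{\cS_\Om}$
satisfies $|v_j-\nu_j|\le\de'+\sqrt2\,\eta_j$. For the other indices,
including $0$, we have $|v_j|\le\sqrt2\,\la_j$. The point
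$\nu=\sum_{j\in I}\nu_j$ lies in $\overline{\cS_{\Om^{*n}}}$, its first
coordinate is at least $k\rho$, and
\[
|\ti\ga(t)-\nu|\le k\de'+\sqrt2\,D .
\]
Consequently
\[
\sqrt2\,D\ge\de-k\de'\qquad\text{and}\qquad
\sqrt2\,D\ge k(\rho-\de')-L .
\]
Averaging these with the weights $1-\de'/\rho$ and $\de'/\rho$ eliminates
$k$ and gives $\sqrt2\,D\ge2\kappa$.

By Lemma~\ref{lem:death}, (H) holds. At the final time we have
$|f_j(x_j)|\le\|f_j\|_\Om^{\de',\la_j}$ and $\sum_{j\ge1}\la_j\le L$. So
Propositions~\ref{prp:rep} and~\ref{prp:vol} give~\eqref{eq:dfs}. As
$\de$ can be taken arbitrarily small and $L$ arbitrarily large, $g$ is
$\Om^{*n}$-continuable.
\end{proof}

\section{Integrable singularities at the origin}\label{sec:int}

\'Ecalle's theory also allows Borel transforms which are singular at $0$,
such as those of $z^\nu(\log z)^p$ with $\operatorname{Re}\nu>0$. Let $f$
be holomorphic in a domain $\{re^{i\theta}\mid0<r<h(\theta)\}$ of the
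Riemann surface of the logarithm, where $h>0$ is continuous. We call $f$
an \emph{integrable minor} if, for each compact interval $I$, there is
$r_I>0$ such that
$\int_I\int_0^{r_I}|f(re^{i\theta})|\,\dd r\,\dd\theta<\infty$.
Convolution is defined by integrating along rays. We say that $f$ is
continuable without cut if its germ at a small positive point extends to
a surface without cut.

\begin{thm}\label{thm:int}
Let $\hat\ph_1,\dots,\hat\ph_r$ be integrable minors continuable without
cut, and let $F\in\C\{w_1,\dots,w_r\}$. Then
$\hat\psi=\sum_{k\ne0}c_k\,\hat\ph_1^{*k_1}*\cdots*\hat\ph_r^{*k_r}$
converges near the origin to an integrable minor continuable without cut.
\end{thm}

\begin{proof}
\emph{Convergence.} By the mean value inequality on discs of radius $r/2$
and Fubini's theorem, for every $A\ge1$ and every compact $I$ the function
\begin{equation}\label{eq:maj}
r\mapsto\sup\{|\hat\ph_i(r'e^{i\theta})|\ :\ 1\le i\le r_*,\
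r/A\le r'\le Ar,\ \theta\in I\}
\end{equation}
is integrable near $0$. Here $r_*$ denotes the number of minors, to
distinguish it from the radius. Its integral $\epsilon$ over $(0,r_0)$ is
as small as we wish. On each ray with $\theta\in I$, the $L^1(0,r_0)$-norm
of a product of $n$ factors is at most $\epsilon^n$. Hence the series
converges in $L^1(\dd r\,\dd\theta)$, thus locally uniformly, and
$\hat\psi$ is an integrable minor.

\emph{The criterion.} We now use only paths which begin with a segment of
the ray $\theta=0$, and we take $u_1=1$. Proposition~\ref{prp:fin} remains
valid, with two changes in the proof. In (i)$\Rightarrow$(ii), we start
from a sequence of points of the initial ray tending to the origin, which
is tame by Lemma~\ref{lem:sect}(a). In Lemma~\ref{lem:pert}, used for a
finite set $E$, we take $\phi=\min\{\max(t-t_0,0),d(\uga)\}$ with $t_0$
small.

Fix $\bu=(u_1,\dots,u_N)$ and $L$, and take $\alpha$ and $E$ given by
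(iii) for all the $\hat\ph_i$. Along a path of $\Pi(\bu,\alpha,L)$ which
avoids $0$, the argument stays in $(-2\pi N,2\pi N)$, since each piece is
a graph. Choose $R$ so that the $\hat\ph_i$ are holomorphic for $0<r<R$,
$|\theta|<2\pi N+\pi$. Let $E^*$ consist of $0$ and of the sums of at most
$L/R$ elements of $E$. It suffices to continue $\hat\psi$ along any
$\ga\in\Pi(\bu,\alpha,L)$ which avoids $E^*$. We may assume that $\ga$ is
parametrized by arc length on $[0,L]$.

\emph{The flow.} Let $X$ be the Riemann surface of the $\hat\ph_i$. Choose
$a<\min(R/2,L)$ such that $\ga(t)=t$ on $[0,a]$. We use the
system~\eqref{eq:flow} with
\[
\eta_j=\min\{|\ze_j|,d(x_j)\},\qquad D=|\ze_0|+\sum_{j\ge1}\eta_j,\qquad
\mu_0=\frac{|\ze_0|}D,\qquad \dot V=\frac{|\Xi|}{D}\,\dot{\ti\ga}.
\]
If $s_j>0$, then $\ze_j$ does not vanish for $t>0$ while the solution
exists, because $|\dot\ze_j|\le|\ze_j|/D$. As long as $\la_j\le a$, the
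choice of $R$ gives $d(x_j)\ge|\ze_j|$. So $\eta_j=|\ze_j|$ and
$v_j=s_jV$, and the $j$th equation is an equation in $\R\times\C$ which
does not involve $X$. This defines the system when $s_j=0$, and keeps it
locally Lipschitz near that face.

Lemma~\ref{lem:red} still holds, because $\ze_0$ and the $\ze_j$ with
$j\notin J$ are nonnegative multiples of $\Xi$, so that their moduli add.
The first assertion of Lemma~\ref{lem:death} holds with the same proof.
Suppose that $D\to0$ as $t\to t_*$. Then $\ze_0\to0$. Each other path
$\ze_j$ either ends at $0$, or is singular, of length $\ge R$, and ends in
$E$. So $\ga(t_*)\in E^*$, which is excluded. As in the proof of
Theorem~\ref{thm:est}, (H) holds for all $n$ with a single $\kappa$.
Lemma~\ref{lem:lip} is unchanged.

\emph{Estimates.} We have $ae^{-L/\kappa}\le|\Xi|\le\Lambda\le
ae^{L/\kappa}$. For $s_j\le e^{-L/\kappa}$, the $j$th component of
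$\Psi_{t,w}(s)$ is therefore the point
\begin{equation}\label{eq:near}
s_j\big(\Xi+w|\Xi|/D\big).
\end{equation}
Its argument is bounded and its modulus lies in $[s_j/A,As_j]$, with
bounds independent of $n$, $t$ and $w$. When $s_j$ is bounded below, the
$j$th component stays in a compact subset of $X$ independent of $n$: by
Lemma~\ref{lem:red}, we may keep only the index $j$ and at most $K$
others. By~\eqref{eq:maj}, there is thus a function $M\in L^1(0,1)$,
independent of $n$, $t$ and $w$, such that each $|\hat\ph_i|$ is at most
$M(s_j)$ at the $j$th component of $\Psi_{t,w}(s)$. For factors $f_j$
taken among the $\hat\ph_i$, the function $G_t$ is holomorphic and, for
every $y>0$,
\begin{equation}\label{eq:L1}
|G_t(w)|\le(3B)^n\int_{\De_n}\prod_{j=1}^nM(s_j)\,\dd s
\le e^y\Big(3B\int_0^1e^{-y\tau}M(\tau)\,\dd\tau\Big)^n .
\end{equation}

To prove~\eqref{eq:glue}, apply Stokes' formula on
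$[t,t']\times\{s\in\De_n\mid s_1,\dots,s_n\ge\eps\}$. The face $s_0=0$
contributes nothing, as before. On the face $s_j=\eps$, the $j$th
coordinate of $H$ is $\eps$ times a function with bounded Lipschitz
constant, by~\eqref{eq:near}. So this face contributes $O(\eps M(\eps))$.
Since $M$ is integrable, $\eps M(\eps)\to0$ along some sequence
$\eps\to0$, and \eqref{eq:glue} follows.

As $y\to\infty$, the quantity in parentheses in~\eqref{eq:L1} tends to
$0$. Hence the series defining $1*\hat\psi$ converges uniformly on discs
of radius $\kappa/2$ along $\ga|_{[a,L]}$. So $\hat\psi$ can be continued
along $\ga$, and it satisfies (ii).
\end{proof}

\end{document}
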